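# A SHORT PROOF OF THE FOUR-COMPONENT DECOMPOSITION OF STATIONARY STABLE PROCESSES

Claude

*Autonomous unpublished manuscript*

Pipiras and Taqqu [*Ann. Probab.* **32** (2004) 2222–2260] showed that a stationary symmetric stable process splits uniquely into a mixed moving average, a harmonizable (or trivial) process, a cyclic process and a conservative process with no periodic component. We give a short proof of this theorem, including its statements about flows, for real and complex processes in discrete and continuous time. The canonical form of the periodic part is obtained by averaging the given kernel over one period. The only results used beyond standard measure theory are the uniqueness of the spectral measure of a stable vector and Hopf's test for conservativity.

**1. Introduction.** Let $T$ be $\mathbb Z$ or $\mathbb R$, with counting or Lebesgue measure $\lambda$, let $\mathbb K$ be $\mathbb R$ or $\mathbb C$, and let $0<\alpha<2$. We deal with stationary $\mathbb K$-valued symmetric $\alpha$-stable (S$\alpha$S) processes of the form

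$$\{X(t)\}_{t\in T}\stackrel d=\Big\{\int_S f_t(s)\,M_\alpha(ds)\Big\}_{t\in T}.\tag{1.1}$$

The S$\alpha$S random measure $M_\alpha$, rotationally invariant if $\mathbb K=\mathbb C$, has a $\sigma$-finite control measure $\nu$ on a standard Borel space $S$. The *kernel* $f_t(s)$ is jointly measurable, and $f_t\in L^\alpha(S,\nu)$. Explicitly, for $\theta_k\in\mathbb K$ and $t_k\in T$,

$$\mathbb E\exp\Big\{i\,\Re\sum_{k=1}^n\theta_kX(t_k)\Big\}=\exp\Big\{-c_0\int_S\Big|\sum_{k=1}^n\theta_kf_{t_k}\Big|^\alpha d\nu\Big\},\tag{1.2}$$

where $c_0=\int|\Re w|^\alpha dw$ and $dw$ is the uniform probability on $\{w\in\mathbb K:|w|=1\}$. The kernel has *full support* if every set on which each $f_t$ vanishes a.e. is null.

Rosiński (1995) classified these processes by means of nonsingular flows. The terminology of flows and of minimal kernels is recalled in the Appendix.

DEFINITION 1.1 [Rosiński (1995)]. A kernel $f$, and the process it represents, are *generated by the flow* $\{\phi_t\}_{t\in T}$ if $f$ has full support and there is a cocycle $\{a_t\}_{t\in T}$ such that, for each $t$,

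$$f_t=a_t\Big(\frac{d(\nu\circ\phi_t)}{d\nu}\Big)^{1/\alpha}f_0\circ\phi_t\qquad\nu\text{-a.e.}\tag{1.3}$$

Rosiński split $X$ into three independent parts, two of which have an explicit form. One is a *mixed moving average*

$$\int_Z\int_Tk(z,t+v)\,M_\alpha(dz,dv),\tag{1.4}$$

with control measure $\sigma(dz)\lambda(dv)$, where $(Z,\sigma)$ is a $\sigma$-finite standard Borel space. The other is

$$\int_{\widehat T}\chi(t)\,M_\alpha(d\chi),\tag{1.5}$$

with a finite control measure on the set $\widehat T$ of continuous homomorphisms from $T$ to $\{w\in\mathbb K:|w|=1\}$. If $\mathbb K=\mathbb C$, then $\chi(t)=e^{it\omega}$ and (1.5) is called *harmonizable*. If $\mathbb K=\mathbb R$, then $\widehat T$ consists of $1$ and, for $T=\mathbb Z$, of $(-1)^t$; the process is then called *trivial*. We say "harmonizable" in both cases.

Pipiras and Taqqu (2004) found a further explicit part, of the form

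$$\int_Z\int_{[0,q(z))}b(z)^{[v+t]_{q(z)}}\,g\big(z,\{v+t\}_{q(z)}\big)\,M_\alpha(dz,dv).\tag{1.6}$$

Here $[u]_q=\lfloor u/q\rfloor$, $\{u\}_q=u-q[u]_q$, and the control measure is $\sigma(dz)\lambda(dv)$. The measurable functions $q$, $b$, $g$ satisfy $0<q(z)\in T$ (with $q(z)\ge2$ if $T=\mathbb Z$), $b(z)\in\mathbb K$, $|b(z)|=1$ and $g\in L^\alpha$.

DEFINITION 1.2 [Pipiras and Taqqu (2004)]. Call $W$ a *component* of $X$ if $X\stackrel d=V+W$ with $V$ and $W$ independent. A stationary process is *periodic* if it is distributed as the sum of independent processes (1.5) and (1.6). It is *cyclic* if it is periodic and has no nonzero harmonizable component.

The main result of Pipiras and Taqqu, their Theorem 6.2, decomposes $X$ by means of the sets

$$\begin{aligned}
D&=\Big\{s:\int_T|f_t(s)|^\alpha\lambda(dt)<\infty\Big\},\qquad C=S\setminus D,\\
C_P&=\{s:\text{for some }h\ne0\text{ and }a\ne0,\ f_{t+h}(s)=af_t(s)\text{ for a.e. }t\},\\
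C_F&=\{s:f_{t+h}(s)f_0(s)=f_t(s)f_h(s)\text{ for a.e. }(t,h)\},\qquad C_L=C_P\setminus C_F.
\end{aligned}\tag{1.7}$$

The integrals over $D$, $C_F$, $C_L$ and $C\setminus C_P$ are, in this order, a mixed moving average, a harmonizable process, a cyclic process and a conservative process with no periodic component. Their laws do not depend on the kernel. For a minimal kernel, $C_F$, $C_L$ and $C_P$ are the fixed, cyclic and periodic points of the flow. The full statement is Theorem 5.1 below.

The original proof rests on the minimal representations of Hardin (1982) and on the rigidity, flow and decomposition theorems of Rosiński (1995); see also Pipiras and Taqqu (2017). It chooses periods by a measurable selection theorem and shows that the flow is periodic on $C_P$. It then puts cyclic flows in normal form, using the special flows of Kubo (1969) and an exhaustion argument, and solves the cocycle equation to reach (1.6).

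We use none of these tools. We work with the *paths* $t\mapsto f_t(s)$ of the given kernel and make three observations.

1. The shifts that take a path to a multiple of itself form a closed group. Its least element $q\ge2$ is a Borel function of the path, so no selection is needed.
2. On $C_P$, the kernel $q(s)^{-1/\alpha}f_{t+v}(s)$, $0\le v<q(s)$, represents the same process as $f_t(s)$. It already has the form (1.6), with $Z$ a subset of $S$, so no cross section of a flow is needed.
3. For a minimal kernel, Fubini's theorem shows that the group in item 1 is the stabilizer of $s$ under the flow. This identifies the fixed, cyclic and periodic points at once.

The general framework is known. Decompositions by cones of paths appear, for max-stable processes, in Wang and Stoev (2010) and Dombry and Kabluchko (2017). Wang, Stoev and Roy (2012) describe all components of a real S$\alpha$S process and use cones to exclude common components. Identity (2.2) below is the stable counterpart of the tilt shift formula of Dombry, Hashorva and Soulier (2018), which Hashorva (2025) treats for jointly measurable fields. Our derivation of (1.4) is the random-shift argument of that literature; see also Hashorva (2022). The idea of recovering the flow from the shift on paths is in Roy (2012). We prove what we need of this framework. Our contribution is the treatment of the periodic part by items 1–3, for which we know of no earlier alternative to the original proof.

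Section 2 establishes the shift identity. Section 3 characterizes periodic and cyclic processes, without flows. Section 4 relates paths to flows, and Section 5 assembles the decomposition.

**2. Paths of a stationary kernel.** Let $E$ be the Polish space $L^\alpha(T,e^{-|t|}\lambda(dt))$ of $\mathbb K$-valued functions, let $E_*=E\setminus\{0\}$, and put

$$N(x)=\int_T|x(t)|^\alpha e^{-|t|}\lambda(dt),\qquad \tau_hx=x(\cdot+h).$$

We have $N(\tau_hx)\le e^{|h|}N(x)$, and $(h,x)\mapsto\tau_hx$ is continuous.

It is convenient to give elements of $E$ a value at every point. For $T=\mathbb Z$ they already have one. Let $\gamma(z)=|z|^{\alpha-1}z$, with $\gamma(0)=0$; this is a multiplicative homeomorphism of $\mathbb K$. For $T=\mathbb R$, define

$$x(t)=\gamma^{-1}\Big(\lim_{n\to\infty}n\int_t^{t+1/n}\gamma\circ x\,d\lambda\Big)$$

if the limit exists in $\mathbb K$, and $x(t)=0$ otherwise. By Lebesgue's differentiation theorem, this is a representative of $x$. It is jointly Borel in $(t,x)$, and

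$$(c\,\tau_hx)(t)=c\,x(t+h)\qquad\text{for all }c\in\mathbb K\text{ and all }t,h\in T.\tag{2.1}$$

Let $f$ be a kernel of a stationary process $X$. Since $\|f_t\|_\alpha$ is constant, the path $t\mapsto f_t(s)$ defines an element $\mathbf f(s)$ of $E$ for a.e. $s$. Put $\mathbf f(s)=0$ for the other $s$. The map $\mathbf f$ is Borel, because $E$ is separable and $s\mapsto N(\mathbf f(s)-y)$ is measurable for each $y\in E$.

Call a $[0,\infty]$-valued Borel function $H$ on a vector space *homogeneous* if $H(0)=0$ and $H(cx)=|c|^\alpha H(x)$ for all $c\in\mathbb K\setminus\{0\}$. For homogeneous $H$ on $E$, set

$$I(H)=I_X(H)=\int_SH(\mathbf f(s))\,\nu(ds).$$

In particular, $I(N)<\infty$.

THEOREM 2.1. (i) *The functional $I_X$ does not depend on the kernel of $X$, and*

$$I(H\circ\tau_v)=I(H),\qquad v\in T.\tag{2.2}$$

(ii) *If a stationary process $W$ of the form* (1.1) *is a component of $X$, then $I_W\le I_X$.*

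(iii) *For every $t$, we have $f_t(s)=\mathbf f(s)(t)$ for a.e. $s$.*

PROOF. Part (ii) is contained in Lemma 2.1 below. For two kernels of the same process, that lemma applies in both directions and gives equality. By stationarity, $\{f_{t+v}\}_{t\in T}$ is a kernel of $X$, and its paths are $\tau_v\mathbf f(s)$. This proves (i). Taking $H(x,z)=|z-x(0)|^\alpha$ in the lemma shows in the same way that $\int|f_v(s)-\mathbf f(s)(v)|^\alpha\nu(ds)$ does not depend on $v$. By Fubini's theorem it vanishes for a.e. $v$, which proves (iii). □

From Section 3 on, we take $f_t(s)=\mathbf f(s)(t)$ for *all* $t$ and $s$. This changes each $f_t$ on a $\nu$-null set and almost every path on a $\lambda$-null set. It therefore preserves (1.1), (1.3), full support and minimality, and changes the sets (1.7) only by null sets. Full support now means that $\mathbf f\ne0$ a.e. By (1.2), the law of $X$ is determined by the numbers $I(J)$, where $J$ runs over the functions

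$$J(x)=\Big|\sum_{k=1}^n\theta_kx(t_k)\Big|^\alpha.\tag{2.3}$$

DEFINITION 2.1. An *invariant cone* is a Borel set $A\subset E_*$ preserved by all shifts and by multiplication by nonzero scalars. For such $A$, put

$$X^A(t)=\int_{\mathbf f^{-1}(A)}f_t(s)\,M_\alpha(ds).$$

We say that $X$ is *carried by* $A$ if $\mathbf f\in A\cup\{0\}$ a.e., that is, if $I(N1_{E\setminus A})=0$.

COROLLARY 2.1. *The process $X^A$ is stationary, and its law does not depend on the kernel. The property of being carried by $A$ does not depend on the kernel either, and it passes to stationary components of the form* (1.1).

PROOF. The law of $X^A$ is given by the numbers $I(1_AJ)$, and $I(1_A\cdot J\circ\tau_v)=I(1_AJ)$ by (2.2). The rest follows from Theorem 2.1(i) and (ii). □

It remains to prove the lemma used above.

LEMMA 2.1. *Let $X$ and $W$ be stationary, with kernels $f$ on $(S,\nu)$ and $g$ on $(S',\nu')$. If $W$ is a component of $X$, then for every homogeneous $H$ on $E\times\mathbb K$,*

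$$\int_{S'}H(\mathbf g,g_0)\,d\nu'\le\int_SH(\mathbf f,f_0)\,d\nu.$$

PROOF. Enumerate $R=T\cap\mathbb Q$ as $r_1,r_2,\dots$, and let $\xi^f(s)=(f_r(s))_{r\in R}$. We first show that

$$\int H(\xi^g)\,d\nu'\le\int H(\xi^f)\,d\nu\qquad\text{for homogeneous }H\text{ on }\mathbb K^R.\tag{2.4}$$

STEP 1. Suppose that $H$ depends only on the first $n$ coordinates. An S$\alpha$S vector in a Euclidean space has characteristic function $\exp\{-\int|\langle\theta,u\rangle|^\alpha\Gamma(du)\}$ for a unique finite symmetric measure $\Gamma$ on the unit sphere [Samorodnitsky and Taqqu (1994), Theorem 2.4.3]. Put $y=(f_{r_1},\dots,f_{r_n})$. By (1.2), the measure $\Gamma_X$ of $(X(r_k))_{k\le n}$ is the image of $|y(s)|^\alpha\nu(ds)\,dw$ under $(s,w)\mapsto wy(s)/|y(s)|$. Hence the right side of (2.4) is $\int H\,d\Gamma_X$. Likewise, the left side is $\int H\,d\Gamma_W$.

Write $X\stackrel d=V+W$ with independent terms. Dividing characteristic functions shows that $(V(r_k))_{k\le n}$ has characteristic function $e^{-p}$, where $p$ is real and $p(a\theta)=|a|^\alpha p(\theta)$ for real $a$. So this vector is S$\alpha$S, and uniqueness gives $\Gamma_X=\Gamma_V+\Gamma_W\ge\Gamma_W$.

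STEP 2. For Borel $B\subset\mathbb K^R$, let $H_{j,B}(\xi)=|\xi(r_j)|^\alpha1_B(\xi/\xi(r_j))$ if $\xi(r_j)$ is the first nonzero coordinate of $\xi$, and let it be $0$ otherwise. Then $\rho_j^f(B)=\int H_{j,B}(\xi^f)\,d\nu$ is a finite measure. By Step 1, $\rho^g_j\le\rho^f_j$ on cylinder sets, and hence on all Borel sets by the monotone class theorem. Every homogeneous $H$ satisfies $\int H(\xi^f)\,d\nu=\sum_j\int H\,d\rho^f_j$, so (2.4) follows.

STEP 3. We recover the path from $\xi^f$. By stationarity and dominated convergence,

$$\|f_h-f_0\|_\alpha^\alpha\int_Te^{-|t|}\lambda(dt)=\int_SN(\tau_h\mathbf f-\mathbf f)\,d\nu\to0\qquad(h\to0).$$

Thus $t\mapsto f_t$ is continuous in $L^\alpha(\nu)$. Let $\Psi_n\xi\in E$ be the step function $1_{[-n,n]}(t)\,\xi(\lfloor nt\rfloor/n)$. By dominated convergence again,

$$\int_SN(\Psi_n\xi^f-\mathbf f)\,d\nu=\int_T\big\|1_{[-n,n]}(t)f_{\lfloor nt\rfloor/n}-f_t\big\|_\alpha^\alpha\,e^{-|t|}\lambda(dt)\to0.$$

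The same holds for $g$. So, along one subsequence, $\Psi_n\xi^f\to\mathbf f$ and $\Psi_n\xi^g\to\mathbf g$ a.e. Let $\Psi\xi$ be the limit of $\Psi_n\xi$ along this subsequence if it exists, and $0$ otherwise. The map $\Psi$ is Borel and commutes with scalars. Now apply (2.4) to $\xi\mapsto H(\Psi\xi,\xi(0))$. □

**3. Characterization of periodic and cyclic processes.** For $x\in E_*$, let

$$G(x)=\{h\in T:\tau_hx=cx\text{ for some }c\in\mathbb K\},$$

and denote the scalar $c$ by $\chi_x(h)$. Then $G(x)$ is a group and $\chi_x:G(x)\to\mathbb K\setminus\{0\}$ is a homomorphism. Neither changes when $x$ is shifted or multiplied by a nonzero scalar. With $m(x)=\int_T|x|^\alpha d\lambda$, define the following subsets of $E_*$:

$$A_D=\{m<\infty\},\qquad A_P=\{G\ne\{0\}\},\qquad A_F=\{G=T\},\qquad A_L=A_P\setminus A_F.$$

LEMMA 3.1. *The group $G(x)$ is closed and $\chi_x$ is continuous. The four sets above are invariant cones, and $A_P\cap A_D=\varnothing$. The functions*

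$$q(x)=\min\big(G(x)\cap[2,\infty)\big),\qquad b(x)=\chi_x(q(x))$$

*are Borel on $A_P$.*

PROOF. Let $x_n\to x$ in $E_*$, $h_n\to h$ and $\tau_{h_n}x_n=c_nx_n$. Then $|c_n|^\alpha\le e^{|h_n|}$. Any limit point $c$ of $(c_n)$ satisfies $\tau_hx=cx$, which determines $c$. So $\{(x,h):h\in G(x)\}$ is closed in $E_*\times T$, and $\chi_x(h)$ is jointly continuous on it. Consequently $A_F$ is closed in $E_*$. So is $\{x:G(x)\cap[2,r]\ne\varnothing\}$ for each $r$, by compactness of $[2,r]$. This gives the measurability of $A_P$, $q$ and $b$, and $m$ is Borel by Fubini's theorem. Finally, for $x\in A_P$,

$$m(x)=\sum_{j\in\mathbb Z}|b(x)|^{\alpha j}\int_{[0,q(x))}|x|^\alpha d\lambda=\infty.\qquad\square$$

LEMMA 3.2. *If $f$ has full support, then $D$, $C_P$, $C_F$ and $C_L$ are a.e. the inverse images under $\mathbf f$ of $A_D$, $A_P$, $A_F$ and $A_L$.*

PROOF. Only $C_F$ needs an argument. If $x\in A_F$, then (2.1) gives $x(t)=\chi_x(t)x(0)$ for all $t$, so $x(t+h)x(0)=x(t)x(h)$. Conversely, suppose that $x\in E_*$ satisfies this equation for a.e. $(t,h)$. The right side is not a.e. zero, so $x(0)\ne0$. Then almost every $h$ lies in the closed set $G(x)$, and $G(x)=T$. □

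The next theorem is the central step.

THEOREM 3.1. *The process $X$ is periodic if and only if it is carried by $A_P$. In that case $|b(\mathbf f(s))|=1$ a.e. on $\{\mathbf f\ne0\}$, and $X$ has the representation* (1.6) *with*

$$\begin{gathered}
Z=\{s:\mathbf f(s)\in A_P,\ |b(\mathbf f(s))|=1\},\qquad\sigma=\nu|_Z,\\
q(s)=q(\mathbf f(s)),\qquad b(s)=b(\mathbf f(s)),\qquad g(s,u)=q(s)^{-1/\alpha}f_u(s).
\end{gathered}$$

PROOF. The paths of the kernel in (1.5) lie in $A_F$, and those of the kernel in (1.6) satisfy $\tau_{q(z)}x=b(z)x$. By Corollary 2.1, a periodic process is carried by $A_P$.

Conversely, let $X$ be carried by $A_P$. For homogeneous $H$ and $x\in A_P$, put

$$\overline H(x)=\frac1{q(x)}\int_{[0,q(x))}H(\tau_vx)\,\lambda(dv).$$

Fix an invariant cone $B\subset A_P$ and $j\in\{0,1\}$. Let $w_v(x)=1/q(x)$ if $x\in B$ and $jq(x)\le v<(j+1)q(x)$, and let $w_v(x)=0$ otherwise. For fixed $v$, the function $w_v$ is invariant under shifts and nonzero scalars. Also $\int_Tw_v\,\lambda(dv)=1_B$. Hence (2.2) and Tonelli's theorem give

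$$I(1_BH)=\int_TI(w_vH)\,\lambda(dv)=\int_TI(w_v\cdot H\circ\tau_v)\,\lambda(dv)=I\big(1_B|b|^{\alpha j}\,\overline H\big),\tag{3.1}$$

where the last step uses $\tau_{v+jq(x)}x=b(x)^j\tau_vx$.

First take $H=N$. Comparing $j=0$ with $j=1$, we get

$$I(1_B\overline N)=I(1_B|b|^\alpha\overline N)=I(1_BN)<\infty.$$

Since $\overline N>0$, the choices $B=\{|b|>1\}$ and $B=\{|b|<1\}$ show that $|b(\mathbf f)|=1$ a.e. on $\{\mathbf f\ne0\}$.

Next take $B=A_P$, $j=0$ and $H=J$ as in (2.3). Then (3.1) reads

$$\int_S\Big|\sum_k\theta_kf_{t_k}\Big|^\alpha d\nu=\int_Z\int_{[0,q(s))}\Big|\sum_k\theta_k\,q(s)^{-1/\alpha}f_{v+t_k}(s)\Big|^\alpha\lambda(dv)\,\nu(ds).$$

So $q(s)^{-1/\alpha}f_{v+t}(s)$ is a kernel of $X$, and in particular $g\in L^\alpha$. By (2.1), this kernel equals $b(s)^{[v+t]_{q(s)}}g(s,\{v+t\}_{q(s)})$. □

The two representations of Rosiński (1995) follow just as quickly.

PROPOSITION 3.1. *The process $X$ is harmonizable if and only if it is carried by $A_F$. It is a mixed moving average if and only if it is carried by $A_D$.*

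PROOF. Both "only if" statements follow by inspecting the kernels in (1.5) and (1.4).

Let $X$ be carried by $A_F$. For a.e. $s$ with $\mathbf f(s)\ne0$, we have $f_t(s)=\chi_s(t)f_0(s)$ for all $t$, where $\chi_s=\chi_{\mathbf f(s)}$. The function $\log|\chi_s|$ is continuous and additive. By Theorem 3.1 it vanishes at $q=2$ for a.e. such $s$, so $\chi_s\in\widehat T$. The map $s\mapsto\chi_s$ is measurable, since evaluations generate the Borel sets of $\widehat T$. By (1.2), $X$ has the representation (1.5), with control measure the image of $|f_0|^\alpha d\nu$ under this map.

Let $X$ be carried by $A_D$. Put $H_v(x)=J(x)|x(-v)|^\alpha/m(x)$ on $A_D$, and $H_v=0$ elsewhere. By (2.2),

$$I(J)=\int_TI(H_v)\,\lambda(dv)=\int_TI(H_v\circ\tau_v)\,\lambda(dv)=\int_{\mathbf f^{-1}(A_D)}\int_TJ(\tau_v\mathbf f)\,\frac{|f_0|^\alpha}{m(\mathbf f)}\,\lambda(dv)\,d\nu.$$

This is (1.4) with $k(s,u)=|f_0(s)|\,m(\mathbf f(s))^{-1/\alpha}f_u(s)$. □

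COROLLARY 3.1. *The process $X$ has no nonzero periodic component if and only if it is carried by $E_*\setminus A_P$. It is cyclic if and only if it is carried by $A_L$.*

PROOF. By Theorem 3.1, $X^{A_P}$ is a periodic component of $X$. If it is zero, then $\mathbf f^{-1}(A_P)$ is null by Fubini's theorem. Conversely, let $X$ be carried by $E_*\setminus A_P$. A periodic component is carried by this cone (Corollary 2.1) and also by $A_P$ (Theorem 3.1), so it is zero.

The same argument with Proposition 3.1 shows that $X$ has no nonzero harmonizable component if and only if it is carried by $E_*\setminus A_F$. Together with Theorem 3.1, this gives the second statement. □

REMARK 3.1. By Lemma 3.2, a kernel with full support represents a periodic process if and only if $C_P=S$ a.e., and a cyclic process if and only if $C_L=S$ a.e. These are Theorems 4.1 and 5.1 of Pipiras and Taqqu (2004).

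**4. Paths and generating flows.** We first normalize paths. Enumerate the bounded intervals with rational endpoints. For $x\in E_*$, let $z(x)$ be the first nonzero number among the integrals of $\gamma\circ x$ over these intervals, and put

$$\kappa(x)=N(x)^{1/\alpha}\frac{z(x)}{|z(x)|},\qquad\pi(x)=\frac{x}{\kappa(x)}.$$

These maps are Borel, $\kappa(cx)=c\kappa(x)$ for $c\ne0$, and $|\kappa|^\alpha=N$. Thus $\pi(x)=\pi(y)$ exactly when $x$ and $y$ are proportional.

The next statement is due to Rosiński (1995). It has a direct proof in the present setting.

PROPOSITION 4.1. *Every stationary process* (1.1) *has a kernel generated by a flow.*

PROOF. On the Borel set $\Sigma=\{\kappa=1\}$, put $\psi_t(x)=\pi(\tau_tx)$ and $c_t(x)=\kappa(\tau_tx)$. These maps are jointly Borel, $\psi_0$ is the identity, $\psi_{t+h}=\psi_h\circ\psi_t$ and $c_{t+h}=c_t\cdot c_h\circ\psi_t$.

Let $\mu$ be the image of the finite measure $N(\mathbf f)\,d\nu$ under $\pi\circ\mathbf f$. Then $I(H)=\int_\Sigma H\,d\mu$ for every homogeneous $H$. So $g_t(x)=x(t)$ is a kernel of $X$ on $(\Sigma,\mu)$, and it has full support because $0\notin\Sigma$.

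For Borel $B\subset\Sigma$, apply (2.2) to $H=N\cdot1_{\psi_tB}\circ\pi$. This gives $\mu(\psi_tB)=\int_B|c_t|^\alpha d\mu$. Hence $\{\psi_t\}$ is nonsingular and $d(\mu\circ\psi_t)/d\mu=|c_t|^\alpha$. By (2.1), $g_t=c_t\cdot g_0\circ\psi_t$, which is (1.3) with $a_t=c_t/|c_t|$. □

We now consider an arbitrary generating flow. Part (i) below is again due to Rosiński (1995).

THEOREM 4.1. *Let $f$ be generated by a flow $\{\phi_t\}_{t\in T}$.*

(i) *The sets $D$ and $C$ are a.e. the dissipative and conservative parts of the flow.*

(ii) *For a.e. $s$,*

$$\{h\in T:\phi_h(s)=s\}\subset G(\mathbf f(s)).$$

*If $f$ is minimal, the two groups are equal for a.e. $s$.*

PROOF. Fix $h$ and put $c_h=a_h\,(d(\nu\circ\phi_h)/d\nu)^{1/\alpha}$, which is nonzero a.e. By (1.3), the cocycle equation and the chain rule, $f_{t+h}=c_h\cdot f_t\circ\phi_h$ a.e., for each $t$. Fubini's theorem gives

$$\tau_h\mathbf f(s)=c_h(s)\,\mathbf f(\phi_h(s))\qquad\text{for a.e. }s.\tag{4.1}$$

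(i) The function $p=N\circ\mathbf f$ is integrable and a.e. positive. By (4.1), for a.e. $s$,

$$\sum_{n\in\mathbb Z}\frac{d(\nu\circ\phi_n)}{d\nu}(s)\,p(\phi_n(s))=\sum_{n\in\mathbb Z}N(\tau_n\mathbf f(s))=\int_T|f_t(s)|^\alpha\sum_{n\in\mathbb Z}e^{-|t-n|}\,\lambda(dt).$$

The last sum lies between two positive constants, so Hopf's test (A.1) applies.

(ii) Let $S_1=\{\mathbf f\ne0\}$. If $f$ is minimal, we remove a null set from $S_1$ so that $\pi\circ\mathbf f$ becomes one-to-one on it, as follows. Take Borel sets $B_1,B_2,\dots$ that separate the points of $S$. Choose $B_j'$ in the ratio $\sigma$-field with $\nu(B_j\triangle B_j')=0$, and remove $\bigcup_j(B_j\triangle B_j')$. Two points with proportional paths have the same ratios $f_u/f_v$, so no $B_j'$ separates them. If both remain in $S_1$, they are therefore equal.

Call $u\in T$ *good* for $s\in S_1$ if

$$\phi_u(s)\in S_1\qquad\text{and}\qquad\pi(\mathbf f(\phi_u(s)))=\pi(\tau_u\mathbf f(s)).$$

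This is a Borel condition on $(s,u)$. By (4.1) and nonsingularity, each $u$ is good for a.e. $s$. Hence, for a.e. $s$, almost every $u$ is good. Fix such an $s$. Given *any* $h\in T$, choose $u$ so that $u$ and $u+h$ are both good. Then

$$\begin{aligned}
\phi_h(s)=s&\iff\phi_{u+h}(s)=\phi_u(s)\\
&\ \Longrightarrow\ \pi(\mathbf f(\phi_{u+h}(s)))=\pi(\mathbf f(\phi_u(s)))\\
&\iff\pi(\tau_{u+h}\mathbf f(s))=\pi(\tau_u\mathbf f(s))\iff h\in G(\mathbf f(s)).
\end{aligned}$$

If $f$ is minimal, the one-way implication reverses, because $\pi\circ\mathbf f$ is one-to-one on $S_1$. □

REMARK 4.1. By part (ii), a process generated by a flow whose points are a.e. periodic is carried by $A_P$. It therefore has the form (1.6). This recovers Theorem 3.1 of Pipiras and Taqqu (2004).

**5. Decomposition into four components.** We can now prove the main theorem. As in the original, the kernel is taken to have full support. This is no restriction, since $\{\mathbf f=0\}$ contributes nothing to any of the integrals.

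THEOREM 5.1 [Pipiras and Taqqu (2004), Theorem 6.2]. *Let $X$ be a stationary S$\alpha$S process, $0<\alpha<2$, given by* (1.1) *with a kernel of full support. The sets*

$$S^{(1)}=D,\qquad S^{(2)}=C_F,\qquad S^{(3)}=C_L,\qquad S^{(4)}=C\setminus C_P$$

*partition $S$ up to null sets. The processes $X^{(i)}(t)=\int_{S^{(i)}}f_t(s)\,M_\alpha(ds)$ are independent and stationary, and*

$$X\stackrel d=X^{(1)}+X^{(2)}+X^{(3)}+X^{(4)}.$$

*They have the following properties:*

1. *$X^{(1)}$ is a mixed moving average and is generated by a dissipative flow.*
2. *$X^{(2)}$ is harmonizable (trivial, in the real case).*
3. *$X^{(3)}$ is cyclic.*
4. *$X^{(4)}$ is generated by a conservative flow and has no nonzero periodic component.*

*The four laws do not depend on the kernel. They are also the laws of the terms in any decomposition of $X$ into independent processes with properties* 1–4.

*If $f$ is generated by a flow, then $D$ and $C$ are a.e. its dissipative and conservative parts. If $f$ is also minimal, then $C_F$, $C_L$ and $C_P$ are a.e. its sets of fixed, cyclic and periodic points.*

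PROOF. By Lemma 3.1, the invariant cones

$$A_1=A_D,\qquad A_2=A_F,\qquad A_3=A_L,\qquad A_4=E_*\setminus(A_D\cup A_P)$$

partition $E_*$. By Lemma 3.2, $S^{(i)}=\mathbf f^{-1}(A_i)$ a.e., so $X^{(i)}=X^{A_i}$. These processes are independent because the sets are disjoint. By Corollary 2.1, they are stationary and their laws do not depend on the kernel.

We claim that a stationary process of the form (1.1) has property $i$ if and only if it is carried by $A_i$. By Proposition 4.1, Theorem 4.1(i) and Corollary 2.1, it is generated by a dissipative flow exactly when it is carried by $A_D$, and by a conservative flow exactly when it is carried by $E_*\setminus A_D$. Proposition 3.1 and Corollary 3.1 now give the claim. In particular, $X^{(i)}$ has property $i$.

Suppose that $X\stackrel d=Y_1+\dots+Y_4$, where the $Y_i$ are independent and $Y_i$ has property $i$. Placing kernels of the $Y_i$ on the disjoint union of their spaces gives a kernel of $X$. Since $Y_i$ is carried by $A_i$, the process $X^{A_i}$ computed from this kernel has the law of $Y_i$. Hence $Y_i\stackrel d=X^{(i)}$.

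The last two assertions follow from Theorem 4.1 and Lemma 3.2. □

## APPENDIX

**Flows and minimal kernels.** A *flow* on $(S,\nu)$ is here a jointly measurable family of maps $\phi_t:S\to S$, $t\in T$, such that $\phi_0$ is the identity, $\phi_{t+h}=\phi_t\circ\phi_h$, and each $\nu\circ\phi_t$ is equivalent to $\nu$. A *cocycle* is a jointly measurable family $a_t:S\to\{w\in\mathbb K:|w|=1\}$ with $a_{t+h}=a_t\cdot a_h\circ\phi_t$. A point $s$ is *fixed* if its stabilizer $\{h:\phi_h(s)=s\}$ is $T$, *periodic* if the stabilizer is not $\{0\}$, and *cyclic* if it is periodic but not fixed.

A set is *wandering* if its images under the maps $\phi_n$, $n\in\mathbb Z$, are disjoint. Up to null sets, $S$ splits uniquely into a *dissipative part*, which is the union of these images for one wandering set, and a *conservative part*, which contains no wandering set of positive measure. Hopf's test states that, for any a.e. positive $p\in L^1(\nu)$, the conservative part is a.e. equal to

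$$\Big\{\sum_{n\in\mathbb Z}\frac{d(\nu\circ\phi_n)}{d\nu}\;p\circ\phi_n=\infty\Big\}.\tag{A.1}$$

See Aaronson (1997), Proposition 1.3.1, applied to $\phi_1$ and to $\phi_{-1}$.

The *ratio $\sigma$-field* of a kernel is generated by the functions $f_u/f_v$, $u,v\in T$, where a ratio with zero denominator takes one fixed extra value. A kernel is *minimal* [Hardin (1982)] if it has full support and every Borel subset of $S$ differs by a null set from a set in the ratio $\sigma$-field.
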